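\documentclass{llncs}

\usepackage{amsmath}
\usepackage{array}

\newcommand{\noun}[1]{\textsc{#1}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\spnewtheorem{kstep}{Step}{\bfseries}{\rmfamily}

\begin{document}

\title{Dominating Set in $K_{i,j}$-free Graphs:\\
A Polynomial Kernel from One Maximal Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Philip, Raman and Sikdar that
\noun{$k$-Dominating Set} has a polynomial kernel on graphs with no $K_{i,j}$
subgraph, for all fixed $j\ge i\ge1$. We take any maximal vertex set that
meets each common neighborhood in fewer than a prescribed number of vertices.
One use of the pigeonhole principle shows that $k$ vertices which dominate
this set dominate the whole graph. The resulting kernel is an induced subgraph
of the input on at most $24j^{i+1}k^{i^2}$ vertices, with the same parameter
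$k$. The maximal set itself induces a kernel for \noun{$k$-Independent
Dominating Set}.
\end{abstract}

\section{Introduction}

In the \noun{$k$-Dominating Set} problem we are given a graph $G$ and a
positive integer $k$, and must decide whether at most $k$ vertices can be
chosen so that each remaining vertex has a chosen neighbor. With $k$ as the
parameter the problem is $W[2]$-complete~\cite{DF99}. It is therefore only on
restricted graph classes that one can expect it to be fixed-parameter
tractable (FPT), or to have a \emph{kernel}: an equivalent instance,
computable in polynomial time, whose size and parameter are bounded in terms
of $k$.

Alber et al.~\cite{AFN04} found a linear kernel for planar graphs. Alon and
Gutner~\cite{AG08} found polynomial kernels for graphs that exclude a
topological minor, and asked about graphs of bounded degeneracy. In 2009
Philip, Raman and Sikdar~\cite{PRS09} answered this with a more general
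theorem: for fixed $j\ge i\ge1$, the problem has a kernel with
$O((j+1)^{2(i+1)}k^{2i^2})$ vertices on $K_{i,j}$-free graphs. The journal
version~\cite{PRS12} lowers the bound to $O((j+1)^{i+1}k^{i^2})$.

Shorter routes to a polynomial kernel have appeared since. The simplest that
we know are those of Eiben et al.~\cite{EKMPS19} and of
Guillemot~\cite{Gui25}. Eiben et al.\ compute a small \emph{$k$-domination
core}, a set $B$ such that any set of at most $k$ vertices dominating $B$
dominates the graph; the notion goes back to Dawar and Kreutzer~\cite{DK09}.
Guillemot adapts an algorithm of Langerman and Morin~\cite{LM05} to the more
general setting of \noun{Set Cover} in semi-ladder-free hypergraphs, which
recovers the theorem with slightly weaker bounds. Chatterjee et
al.~\cite{CGSSU26} have recently constructed grouped domination cores in that
setting.

The main task in the proofs of \cite{PRS09,EKMPS19,Gui25} is to bound the
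number of vertices that have to be dominated. Each of them starts from all the
vertices and analyzes a process that shrinks this set; see
Table~\ref{tab:proofs}.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|P{0.19\textwidth}|P{0.31\textwidth}|P{0.42\textwidth}|}
\hline\hline
\emph{Proof} & \emph{Method} & \emph{What has to be verified}\\ \hline
Philip et al.~\cite{PRS09} &
Six ordered rules on three-colored graphs, with gadgets &
Each rule is correct and keeps three invariants; the colors can be removed\\
Eiben et al.~\cite{EKMPS19} &
Remove vertices from a core one at a time &
In a large core, a nested sequence of subsets leads to a redundant vertex, a
``NO'' answer, or a biclique\\
Guillemot~\cite{Gui25} &
Repeatedly merge a lowest oversized set of the intersection closure &
Chains in the closure are short; merging is correct and stays in the class\\
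This paper &
Take any maximal thin set &
One pigeonhole count (Lemma~\ref{lem:core})\\
\hline\hline
\end{tabular}
\medskip
\caption{\label{tab:proofs}Ways of bounding the number of vertices that have
to be dominated.}
\end{table}

\paragraph{Our Results.}
We show that the shrinking process can be dispensed with. Call a set $B$
\emph{thin} if, for $0\le s\le i$, any $s$ vertices have fewer than
$b_s\approx jk^{i-s}$ common neighbors in $B$. For $s=0$ this says that $B$ is
small, and for $s=i$ it holds automatically in a $K_{i,j}$-free graph. We
prove in one paragraph that \emph{every maximal thin set is a $k$-domination
core}. The argument concerns one fixed set in the unmodified input graph. It
uses no colors, gadgets, nested sequences or closures, and no separate case
for ``NO'' instances.

Adding one vertex for each neighborhood in $B$ gives a kernel on at most
$24j^{i+1}k^{i^2}$ vertices. This proves the theorem of~\cite{PRS09} for all
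$j\ge i\ge1$, with the stronger bound of~\cite{PRS12}. Unlike the kernels of
those papers, ours is an induced subgraph of the input and keeps the parameter
$k$. The other two theorems of~\cite{PRS09}, on degenerate graphs and on
independent domination, follow in a few lines each. Our proofs use no outside
results.

The ingredients have the following sources. Thresholds of order $jk^{i-s}$ and
the pigeonhole count between consecutive thresholds come from Rules~2 and~3
of~\cite{PRS09}, and the count in Lemma~\ref{lem:size} is also from that
paper. Selecting greedily under such thresholds is the idea of the
\noun{$d$-Hitting Set} kernel of Fafianie and Kratsch~\cite{FK15}, which
builds on work of van Bevern~\cite{vB14} and is the closest relative of
Lemma~\ref{lem:core}. Their kernel is for sets of size at most $d$, so it does
not apply to neighborhoods of unbounded size. Cores are also grown from the
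empty set, in FPT time, by Fabia\'nski et al.~\cite{FPST19}. The passage from
a core to an induced subgraph in Lemma~\ref{lem:equiv} follows Eiben et
al.~\cite{EKMPS19}. Our contribution is the observation that
$K_{i,j}$-freeness can replace bounded set size in the greedy selection, and
that maximality alone then proves the selection correct.

\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:main} contains the entire proof of the main theorem.
Sections~\ref{sec:degenerate} and~\ref{sec:independent} treat degenerate
graphs and independent domination, and Section~\ref{sec:conclusion} closes
with two questions.

\paragraph{Notation.}
Throughout, $G=(V,E)$ is a finite simple graph on $n$ vertices, $N(v)$ is the
set of neighbors of $v$, and $G[X]$ is the subgraph induced by $X$. A set $D$
\emph{dominates} $X$ if each vertex of $X$ lies in $D$ or has a neighbor in
$D$. For $S\subseteq V$ we write
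\[
C(S)=\{x\in V : S\subseteq N(x)\}
\]
for the set of common neighbors of $S$. Thus $C(\emptyset)=V$, and $C(S)$ is
disjoint from $S$. The graph is \emph{$K_{i,j}$-free} if it has no $K_{i,j}$
subgraph, induced or not. Equivalently, $|C(S)|<j$ whenever $|S|=i$.

\section{A Greedy Kernel for $K_{i,j}$-free Graphs}\label{sec:main}

Let $j\ge i\ge1$ and $k\ge1$, and let $G$ be $K_{i,j}$-free. Define thresholds
\[
b_i=j,\qquad b_s=k\,b_{s+1}+2\quad(0\le s<i).
\]
Then $b_0=jk^i+2(k^{i-1}+\dots+k+1)\le(j+2i)k^i\le3jk^i$.

\begin{definition}
A set $B\subseteq V$ is \textbf{thin} if $|B\cap C(S)|<b_{|S|}$ for every
$S\subseteq V$ with $|S|\le i$.
\end{definition}

Taking $S=\emptyset$ shows that a thin set has fewer than $3jk^i$ vertices. A
set $S$ of size exactly $i$ never violates the condition, because $G$ is
$K_{i,j}$-free.

\subsection{The kernelization algorithm}

\begin{kstep}\label{step:one}
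Start with $B=\emptyset$. Go through the vertices once, in any order, and add
each one to $B$ if $B$ stays thin.
\end{kstep}

\begin{kstep}\label{step:two}
Group the vertices $v\in V\setminus B$ by the set $N(v)\cap B$, and let $W$
consist of one representative of each group. Output $(H,k)$, where
$H=G[B\cup W]$.
\end{kstep}

Subsets of thin sets are thin, so a vertex rejected in Step~\ref{step:one}
cannot be added later. Hence $B$ is an inclusion-maximal thin set.

For Step~\ref{step:one} we keep a counter $|B\cap C(S)|$ for each of the
$O(n^{i-1})$ sets $S$ with $|S|<i$. Given the adjacency matrix, a vertex costs
$O(i)$ time per counter. Step~\ref{step:two} is a radix sort of the rows of
this matrix, restricted to the columns in $B$. For fixed $i$ the total time is
$O(n^i+n^2)$.

\subsection{Correctness and size of the kernel}

\begin{lemma}\label{lem:core}
Let $B$ be a maximal thin set, and let $D\subseteq V$ be a set of at most $k$
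vertices that dominates $B$. Then every $x\in V\setminus B$ has a neighbor in
$D$. In particular, $D$ dominates $G$.
\end{lemma}

\begin{proof}
By maximality, some set $S$ of size $s<i$ violates the condition for
$B\cup\{x\}$. Since $B$ is thin, this means that $x\in C(S)$ and
\[
|B\cap C(S)|=b_s-1>k\,b_{s+1}.
\]
So some $v\in D$ dominates more than $b_{s+1}$ vertices of $B\cap C(S)$, and
is therefore adjacent to at least $b_{s+1}$ of them. That is,
$|B\cap C(S\cup\{v\})|\ge b_{s+1}$. As $B$ is thin, $S\cup\{v\}$ cannot have
$s+1$ elements. Hence $v\in S$, and $v$ is a neighbor of $x$. \qed
\end{proof}

\begin{lemma}\label{lem:equiv}
$G$ has a dominating set of size at most $k$ if and only if $H$ has one.
\end{lemma}

\begin{proof}
A dominating set of $H$ of size at most $k$ dominates $B$, and so dominates
$G$ by Lemma~\ref{lem:core}. Conversely, take a dominating set of $G$ of size
at most $k$, and replace each of its vertices outside $B$ by its
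representative in $W$. The new set lies in $B\cup W$ and still dominates $B$.
By Lemma~\ref{lem:core} it dominates $G$, and so it is a dominating set of the
induced subgraph $H$. \qed
\end{proof}

\begin{lemma}\label{lem:size}
$H$ has at most $24j^{i+1}k^{i^2}$ vertices.
\end{lemma}

\begin{proof}
The vertices of $W$ have distinct neighborhoods in $B$, so at most
$\sum_{s<i}\binom{|B|}{s}$ of them have fewer than $i$ neighbors in $B$. Each
of the others lies in $C(T)$ for some $i$-element set $T\subseteq B$, and
$|C(T)|<j$. Therefore
\[
|W|\le j\sum_{s=0}^{i}\binom{|B|}{s}
\le j\sum_{s=0}^{i}\frac{(3jk^i)^s}{s!}
\le e^3 j\,(jk^i)^i\le21j^{i+1}k^{i^2}.
\]
Adding $|B|<3jk^i$ gives the bound. \qed
\end{proof}

Lemmas~\ref{lem:equiv} and~\ref{lem:size} together give

\begin{theorem}\label{thm:main}
Fix $j\ge i\ge1$. On $K_{i,j}$-free graphs, \noun{$k$-Dominating Set} has a
kernel with at most $24j^{i+1}k^{i^2}$ vertices, computable in $O(n^i+n^2)$
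time. The kernel is an induced subgraph of the input, hence $K_{i,j}$-free,
and its parameter is $k$.
\end{theorem}

Trying all sets of at most $k$ vertices of the kernel shows that the problem
is FPT on these graphs.

\section{A Greedy Kernel for $d$-degenerate Graphs}\label{sec:degenerate}

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has minimum
degree at most $d$. Such a graph is $K_{d+1,d+1}$-free, and its subgraphs are
$d$-degenerate and have at most $d$ times as many edges as vertices.
Theorem~\ref{thm:main} with $i=j=d+1$ thus yields

\begin{corollary}\label{cor:degenerate}
Fix $d\ge1$. On $d$-degenerate graphs, \noun{$k$-Dominating Set} has a
$d$-degenerate kernel with at most $24(d+1)^{d+2}k^{(d+1)^2}$ vertices and at
most $d$ times as many edges.
\end{corollary}

\subsection{A faster implementation}

As in~\cite{PRS09}, a degeneracy ordering limits the sets $S$ that need
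attention. By repeatedly removing a vertex of minimum degree, we order $V$ in
$O(n^2)$ time so that each vertex has at most $d$ later neighbors.

If a set $S$ causes a rejection in Step~\ref{step:one}, then
$|C(S)|\ge b_{|S|}>d$. The earliest vertex $v$ of $S\cup C(S)$ is then not in
$S$, since otherwise all of $C(S)$ would be later neighbors of $v$. So
$v\in C(S)$, and $S$ is a set of later neighbors of $v$. It therefore suffices
to keep a counter for each vertex and each subset of its later neighbors.
These are at most $2^dn$ counters, and a vertex costs $O(d)$ time per counter.
This proves

\begin{theorem}
The kernel of Corollary~\ref{cor:degenerate} can be computed in
$O(2^d\cdot dn^2)$ time.
\end{theorem}

\section{A Greedy Kernel for Independent Dominating Set on $K_{i,j}$-free
Graphs}\label{sec:independent}

In \noun{$k$-Independent Dominating Set} the chosen vertices must in addition
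be pairwise nonadjacent. For this problem Step~\ref{step:one} is the whole
algorithm.

\begin{lemma}
If $B$ is a maximal thin set, then $G$ and $G[B]$ have the same independent
dominating sets of size at most $k$.
\end{lemma}

\begin{proof}
Let $D$ be an independent set with $|D|\le k$. If $D$ is a dominating set of
$G[B]$, then it dominates $G$ by Lemma~\ref{lem:core}. If $D$ dominates $G$,
then by the same lemma every vertex outside $B$ has a neighbor in $D$. No
vertex of $D$ has such a neighbor, so $D\subseteq B$, and $D$ is a dominating
set of $G[B]$. \qed
\end{proof}

Since $|B|<3jk^i$, we obtain

\begin{theorem}
Fix $j\ge i\ge1$. On $K_{i,j}$-free graphs, \noun{$k$-Independent Dominating
Set} has a kernel with fewer than $3jk^i$ vertices. The kernel is an induced
subgraph of the input, and its parameter is $k$.
\end{theorem}

\begin{corollary}
Fix $d\ge1$. On $d$-degenerate graphs, \noun{$k$-Independent Dominating Set}
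has a kernel with fewer than $3(d+1)k^{d+1}$ vertices.
\end{corollary}

\section{Conclusions and Open Questions}\label{sec:conclusion}

We have derived the kernels of Philip, Raman and Sikdar from one fact: if at
most $k$ vertices dominate a maximal thin set, then every vertex outside that
set is adjacent to one of them.

We have not improved the exponent $i^2$ of~\cite{PRS12}, and there is limited
room to do so. Cygan, Grandoni and Hermelin~\cite{CGH17} rule out kernels of
size $O(k^{(d-1)(d-3)-\varepsilon})$ on $d$-degenerate graphs unless
$\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$. Lemma~\ref{lem:size} uses
thinness only to bound $|B|$, and one may ask whether the conditions for
$0<s<i$ help to narrow the remaining gap. A second question is whether an
equally direct choice of core exists for the semi-ladder-free classes
of~\cite{FPST19,Gui25}. These may contain large bicliques, and our proof does
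not cover them.

\end{document}
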